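\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\blk}[2]{\langle #1\rangle_{#2}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\bx}{\mathrm{box}}
\newcommand{\capt}{\mathrm{cap}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}

\title{Lower bounds for distribution-free monotonicity testing\\ over hypergrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a real-valued function on the hypergrid $[n]^d$, and let $\cD$ be an unknown distribution on $[n]^d$. A \emph{distribution-free monotonicity tester} samples from $\cD$ and queries $f$. It must tell a monotone $f$ from one that differs from every monotone function on a set of $\cD$-mass at least $\eps$. Halevy and Kushilevitz gave a non-adaptive tester with $O(\eps^{-1}(2\log n)^d)$ queries.

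We prove that the exponent of $\log n$ must grow linearly with $d$. For each fixed $d$, every adaptive, two-sided tester needs $\Omega(\eps^{-1}(\log n/\log\log n)^{\lceil d/2\rceil})$ queries, and a similar bound holds for growing $d$. The complexity of the problem is therefore $\eps^{-1}(\log n)^{\Theta(d)}$. For non-adaptive testers we prove a bound of $\eps^{-1}(\Omega(\log n))^d$, which is optimal for each fixed $d$. The adaptive bound also applies to local filters for monotonicity and for the Lipschitz property. In fixed dimension, the best earlier adaptive bound that we know of is $\Omega(\eps^{-1}\log n)$.
\end{abstract}

\section{Introduction}

Distribution-free property testing~\cite{GGR98,HK07} measures the distance between functions under a distribution that the tester can sample but does not know. We study monotonicity in this model. Write $[n]=\{0,\ldots,n-1\}$, order $[n]^d$ coordinate-wise by $\preceq$, and take logarithms in base $2$. A function $f:[n]^d\to\mathbb R$ is monotone if $x\preceq y$ implies $f(x)\le f(y)$. It is \emph{$\eps$-far under $\cD$} if $\Pr_{z\sim\cD}[f(z)\ne h(z)]\ge\eps$ for every monotone $h$.

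A \emph{distribution-free tester} is given $\eps$. It may draw labelled samples $(z,f(z))$ with $z\sim\cD$, and it may query $f$ at points of its choice. For every $\cD$, it must accept monotone functions and reject $\eps$-far functions, each with probability at least $2/3$. Its \emph{cost} is the worst-case number of samples and queries. It is \emph{non-adaptive} if it chooses all its queries after seeing the labelled samples and before seeing any answer to a query.

When $\cD$ is uniform, the optimal cost is essentially $\eps^{-1}d\log n$~\cite{CS13a,CS13b}. For unknown $\cD$, the tester of Halevy and Kushilevitz~\cite{HK07}, which dates from 2003, has cost $O(\eps^{-1}(2\log n)^d)$. They showed that a factor $2^{\Omega(d)}$ is needed on the hypercube. This leaves open whether $d$ belongs in the exponent of $\log n$: a cost of $2^{O(d)}\eps^{-1}\log n$ is consistent with these results. We show that it does belong there. Throughout the introduction, assume that
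\begin{equation}\label{eq:eps}
n^{-d/20}\le\eps\le 1/2 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $m=\lceil d/2\rceil$, and consider any adaptive, two-sided, distribution-free monotonicity tester for functions $f:[n]^d\to\{0,\ldots,n\}$.
\begin{enumerate}
\item For each fixed $d\ge1$, its cost is $\Omega\big(\eps^{-1}(\log n/\log\log n)^m\big)$.
\item For each $\gamma\in(0,1)$ there is an $n_0$ such that, for all $n\ge n_0$ and all $d\ge 1$, its cost is at least $(\log n)^{(1-\gamma)m}/(18\eps)$.
\end{enumerate}
For $d\ge2$, both statements hold for Boolean functions with $m=\lfloor d/2\rfloor$.
\end{theorem}

Thus the cost is $\eps^{-1}(\log n)^{\Theta(d)}$, and no tester has cost $F(d,\eps)(\log n)^{O(1)}$ for any function $F$. A factor of two remains between the upper and lower exponents. For non-adaptive testers we remove it.

\begin{theorem}\label{thm:na}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and $d\ge2$. Any non-adaptive, two-sided, distribution-free monotonicity tester for functions $f:[n]^d\to\{0,1\}$ has cost at least $(\log n/100)^d/(18\eps)$.
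\end{theorem}

Our last result concerns local reconstruction. A \emph{local filter} for a property has query access to $f$. Given a random seed $\omega$ and a point $z$, it makes some \emph{lookups} to $f$ and outputs a value $f_\omega(z)$. We ask for two guarantees.
\begin{itemize}
\item For every $f$, the function $f_\omega$ has the property with probability at least $9/10$.
\item If $f$ has the property, then $\Pr[f_\omega(z)=f(z)]\ge2/3$ for each $z$.
\end{itemize}
We do not require $f_\omega$ to be close to $f$ in general. A function is \emph{Lipschitz} if $|f(x)-f(y)|\le\|x-y\|_1$ for all $x,y$.

\begin{corollary}\label{cor:filter}
Any adaptive local filter for monotonicity or for the Lipschitz property of real-valued functions on $[n]^d$ makes $\Omega((\log n/\log\log n)^{\lceil d/2\rceil})$ lookups for each fixed $d$. For all sufficiently large $n$ and all $d$, it makes $(\log n)^{\Omega(d)}$ lookups.
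\end{corollary}

\subsection{Previous work}

We start with the bounds that ours should be compared to. For the uniform distribution, Chakrabarty and Seshadhri~\cite{CS13b} proved an adaptive lower bound of $\Omega(\eps^{-1}\log(\eps n^d))$, building on the bound of Fischer~\cite{Fis04} for the line. Belovs~\cite{Bel18} obtained such bounds for much smaller ranges. These results apply to distribution-free testers too. The other lower bound is the $2^{\Omega(d)}$ of~\cite{HK07}, which does not grow with $n$. Product distributions are much easier than general ones; see~\cite{AC06,CDJS14}.

The upper bound of~\cite{HK07} has a short proof, which we recall. Put a balanced binary search tree on $[n]$. Let $H(z)$ consist of the points whose $i$th coordinate is an ancestor of $z_i$ for every $i$, where a node counts as its own ancestor. If $x\preceq y$, the vector of lowest common ancestors lies between them and belongs to $H(x)\cap H(y)$. So every pair violating monotonicity has an endpoint $z$ that forms a violation with a point of $H(z)$. If $f$ is $\eps$-far, such points $z$ have mass at least $\eps$. Querying $H(z)$ for $O(1/\eps)$ samples gives a non-adaptive tester of cost $O(\eps^{-1}\lceil\log(n+1)\rceil^d)$.

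We turn to filters. Saks and Seshadhri~\cite{SS10} built a local monotonicity filter with $(\log n)^{O(d)}$ lookups. Jha and Raskhodnikova~\cite{JR13} built a Lipschitz filter with the same kind of bound and applied it to data privacy. Non-adaptive filters are governed by transitive-closure spanners~\cite{BGJ12,JR13}, for which bounds of the form $(\Omega(\log n))^d$ per vertex are known~\cite{BBG14}. For adaptive filters, Awasthi, Jha, Molinaro and Raskhodnikova~\cite{AJMR15} proved a lower bound of $2^{\Omega(d)}$ on the hypercube. Corollary~\ref{cor:filter} shows that the $(\log n)^{O(d)}$ bounds have the right form even when adaptivity is allowed.

\subsection{Main ideas}

Our construction resembles the hard distribution of~\cite{CS13b}, whose notion of capturing we borrow. There, a monotone function is corrupted at one hidden bit position, inside one hidden block. A pair of points \emph{captures} the highest position at which they differ, and the corruption is visible only to a pair that captures the hidden position. Until this happens, a comparison-based tester follows a single path of its decision tree. So adaptivity is of no use, and it remains to count captured positions.

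We hide a \emph{vector} of $m$ positions, one for each of $m$ axes. A query, paired with a sample, captures just one vector. With $k$ choices for each position, this suggests a bound of $k^m$. The obstacle is that an adaptive tester may learn the positions one at a time, by binary search for the sides of the corrupted region. We prevent this by spending two coordinates on each axis, so that points of the hypergrid represent $m$-dimensional boxes ordered by inclusion. A box has to fit along all axes at once before it shows anything.

A violation then consists of a single point $x$ and a box $y$ around it, and a sample reveals only one of them. From $x$, the tester must guess the shape of $y$. From $y$, it must guess the position of $x$. In both cases we can tell the tester the whole monotone function that it appears to be querying. This yields the single path directly, so we do not need the Ramsey argument of~\cite{Fis04,CS13b}.

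Several other ingredients are borrowed. Showing the tester one endpoint of each of many violated pairs is the method of~\cite{HK07}. Functions that look correct from each end of a violated pair are used in~\cite{AJMR15}. Covering a point by boxes of many shapes goes back to the range searching bounds of Chazelle~\cite{Cha90}. The rule that splits a box between its two endpoints in Section~\ref{sec:na} is in the spirit of the volume weights of~\cite{BBG14}.

\section{The reduction to a single cell}

Fix disjoint subsets $C_1,\ldots,C_M$ of the domain, called \emph{cells}, and a function $g$ on the remaining points. Each cell $C$ carries a random \emph{gadget} $(x,y,f^A,f^B,f^*)$, where $x,y\in C$ and the other three entries are functions on $C$. Gadgets of different cells are independent and take finitely many values.

The two \emph{adaptive views} of a gadget are $V^A=(x,f^A)$ and $V^B=(y,f^B)$. Its \emph{non-adaptive views} are $V^A=(x,f^A(x))$ and $V^B=(y,f^B(y))$.

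\begin{definition}\label{def:hide}
The gadgets are \emph{$\eta$-hiding}, for a given kind of view, if the following hold.
\begin{enumerate}
\item[(a)] Every extension of $g$ that uses a possible value of $f^A$ or of $f^B$ on each cell is monotone.
\item[(b)] In each cell, always $x\preceq y$ and $f^*(x)=f^A(x)>f^B(y)=f^*(y)$.
\item[(c)] For each cell $C$, each $R\in\{A,B\}$, each possible value of $V^R$, and each $z\in C$,
\[
\Pr[f^*(z)\ne f^R(z)\mid V^R]\le\eta .
\]
\end{enumerate}
\end{definition}

Condition (c) concerns one query in one cell. The next lemma shows that nothing more has to be checked.

\begin{lemma}\label{lem:reduce}
Let $1/M\le\eps\le1/2$. If there are $M$ cells with $\eta$-hiding gadgets for adaptive views, then every distribution-free tester has cost at least
\[
\min\Big\{\sqrt{M/3},\ \frac1{18\eps\eta}\Big\}.
\]
If the gadgets are $\eta$-hiding for non-adaptive views, the same bound holds for non-adaptive testers.
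\end{lemma}

We will also want to adjust the size of the grid.

\begin{proposition}\label{prop:shrink}
Let $n'\le n$ and $d'\le d$. A tester for $[n]^d$ yields a tester for $[n']^{d'}$ with the same cost and the same range. If the first is non-adaptive, so is the second.
\end{proposition}

\begin{proof}
Let $\pi(z)=(\min\{z_i,n'-1\})_{i\le d'}$, and let $\iota:[n']^{d'}\to[n]^d$ append zeros. Both maps preserve order, and $\pi\circ\iota$ is the identity. Given $(f,\cD)$, run the tester on $f\circ\pi$ and the image of $\cD$ under $\iota$. If $f$ is monotone, so is $f\circ\pi$. If a monotone $h$ differs from $f\circ\pi$ on mass less than $\eps$, then $h\circ\iota$ is monotone and differs from $f$ on the same mass.
\end{proof}

\subsection{Proving the reduction}

We define two random inputs on one probability space. Draw all gadgets. Independently, give each cell $c$ a uniform \emph{role} $R_c\in\{A,B\}$, and choose a uniform set $S$ of $\lceil2\eps M\rceil$ cells. The hypothesis on $\eps$ gives $|S|\le\min\{M,3\eps M\}$. The \emph{representative} of cell $c$ is $x_c$ if $R_c=A$, and $y_c$ otherwise. Both inputs equal $g$ outside the cells.
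\begin{itemize}
\item The function $f_\yes$ equals $f_c^{R_c}$ on each cell $c$. The distribution $\cD_\yes$ is uniform on the representatives.
\item The function $f_\no$ equals $f^*_c$ on each cell $c\in S$, and agrees with $f_\yes$ elsewhere. The distribution $\cD_\no$ picks a uniform cell $c$. It returns the representative if $c\notin S$, and a uniform element of $\{x_c,y_c\}$ if $c\in S$.
\end{itemize}
By (a), $f_\yes$ is monotone. By (b), any monotone function differs from $f_\no$ at $x_c$ or $y_c$ for every $c\in S$. Each of these points has mass $1/(2M)$, so $f_\no$ is $\eps$-far under $\cD_\no$.

Consider a tester of cost $q$. We may assume that it first draws $q$ samples and then makes at most $q$ queries.

\begin{claim}\label{clm:couple}
The runs on the two inputs can be coupled so that they differ with probability at most $q^2/(2M)+3\eps\eta q$.
\end{claim}

\begin{proof}
Use the same coins for the tester, and the same independent uniform cells $c_1,\ldots,c_q$ for the samples. In the no-run, when a cell $c\in S$ is drawn for the first time, use $R_c$ to choose between $x_c$ and $y_c$. Use fresh coins if it is drawn again. This gives correctly distributed samples, because the roles of the cells in $S$ play no part in defining $(f_\no,\cD_\no)$. If the $c_j$ are distinct, then by (b) both runs receive the same labelled samples. A repetition occurs with probability at most $q^2/(2M)$.

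Let $\cV$ consist of the tester's coins, the cells $c_1,\ldots,c_q$, all the roles, and the view $V_c^{R_c}$ of every cell. Then $\cV$ determines every query of the yes-run. For adaptive views, this is because $\cV$ determines the samples and all of $f_\yes$. For non-adaptive views and a non-adaptive tester, it is because $\cV$ determines the labelled samples.

Condition on $\cV$, and let $z$ be one of these queries. The functions $f_\yes$ and $f_\no$ differ at $z$ only if $z$ lies in a cell $c\in S$ with $f_c^*(z)\ne f_c^{R_c}(z)$. The set $S$ is independent of $\cV$ and the gadgets. The gadget of $c$ is distributed as it is given $V_c^{R_c}$. So by (c), the functions differ at $z$ with probability at most $3\eps\eta$.

If the samples agree and the functions agree at every query of the yes-run, then the no-run makes the same queries and gives the same output. A union bound proves the claim.
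\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
The acceptance probabilities on the two inputs differ by at least $1/3$. If $q$ were below the stated minimum, both terms in Claim~\ref{clm:couple} would be less than $1/6$, a contradiction.
\end{proof}

\section{Lower bounds}

We write integers in a base $b$ and number their digits from $1$, starting with the least significant. For $u\in[n]$ and $s\ge0$, let
\[
\blk us=\{v\in[n]:\lfloor v/b^s\rfloor=\lfloor u/b^s\rfloor\}.
\]
This is the interval of numbers that agree with $u$ in all digits above position $s$. In particular, $\blk u0=\{u\}$.

\subsection{The hard distribution}\label{sec:hard}

Fix positive integers $m,k,W$, a base $b\ge2$, and an integer $r$ with $1\le r\le m$. In this subsection $n=Wb^k$. We treat two cases together.

In the \emph{even case}, $d=2m$. A point $z=(a_1,e_1,\ldots,a_m,e_m)$ represents the intervals
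\[
I_i(z)=\{v\in[n]:n-1-a_i\le v\le e_i\},\qquad 1\le i\le m.
\]
In the \emph{odd case}, $d=2m-1$. The coordinate $a_m$ is absent, and we set $I_m(z)=\{e_m\}$. The function value will do the work of the missing coordinate.

Let $\bx(z)=\prod_iI_i(z)$, and define
\[
g(z)=\begin{cases}
0&\text{if $\bx(z)$ is empty},\\
1&\text{if $\bx(z)$ is nonempty, in the even case},\\
e_m+1&\text{if $\bx(z)$ is nonempty, in the odd case}.
\end{cases}
\]
Raising a coordinate cannot make a nonempty box empty, so $g$ is monotone.

Let $J=\prod_i[\alpha_i,\beta_i]\subseteq[n]^m$ be a nonempty box. We say that $z$ is \emph{inside} $J$ if $\emptyset\ne\bx(z)\subseteq J$. Let $y_J$ be the point with $a_i=n-1-\alpha_i$ and $e_i=\beta_i$, omitting $a_m$ in the odd case. This point is inside $J$. Put $\low(J)=0$ in the even case and $\low(J)=\alpha_m$ in the odd case. Let $g_J$ equal $\low(J)$ on the points inside $J$, and $g$ elsewhere.

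\begin{claim}\label{clm:mono}
A point $z$ is inside $J$ if and only if $z\preceq y_J$ and $g(z)>\low(J)$. Moreover, $g_J$ is monotone and $g_J\le g$.
\end{claim}

\begin{proof}
The forward implication is immediate. Conversely, suppose that $z\preceq y_J$ and $g(z)>\low(J)$. Then $g(z)>0$, so $\bx(z)$ is nonempty. For each $i$ such that $a_i$ is present, $z\preceq y_J$ gives $I_i(z)\subseteq[\alpha_i,\beta_i]$. In the odd case, the two conditions also give $\alpha_m\le e_m\le\beta_m$. So $z$ is inside $J$.

It follows that $g_J=\min\{g,h\}$, where $h$ equals $\low(J)$ on $\{z:z\preceq y_J\}$ and $n$ elsewhere. Both $g$ and $h$ are monotone, and hence so is $g_J$.
\end{proof}

Partition $[n]^m$ into $W^m$ cubes of side $b^k$. For each cube $K$, the points inside $K$ form a cell. The gadget of this cell is drawn as follows.

Choose $p\in K$ by picking the lowest $k$ digits of each $p_i$ independently and uniformly from $\{0,\ldots,b-2\}$. Independently, choose $\delta$ uniformly from $\{1,\ldots,k\}^m$. Let
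\[
J=\prod_i\blk{p_i}{\delta_i}\subseteq K.
\]
Let $x$ be the unique point with $\bx(x)=\{p\}$, and let $y=y_J$. For $z$ in the cell, we say that $(x,z)$ \emph{captures} the vector $s(z)$ given by
\[
s_i(z)=\min\{s\ge0:I_i(z)\subseteq\blk{p_i}{s}\}.
\]
Thus $z$ is inside $J$ exactly when $s(z)\preceq\delta$. On the cell, set $f^A=g$, $f^B=g_J$, and
\[
f^*(z)=\begin{cases}
\low(J)&\text{if $s(z)\preceq\delta$, and $s_i(z)=\delta_i$ for at least $r$ indices $i$},\\
g(z)&\text{otherwise}.
\end{cases}
\]
When $r=m$, the corrupted points are exactly those that capture $\delta$. Smaller values of $r$ are useful when $d$ is large. All these functions are Boolean in the even case, and take values in $\{0,\ldots,n\}$ in the odd case.

\begin{lemma}\label{lem:hard}
These gadgets are $\eta$-hiding for adaptive views, with
\[
\eta=2^m\max\{k^{-r},\,(b-1)^{-(m-r+1)}\}.
\]
\end{lemma}

\begin{proof}
For (a), note that each $g_J$ is at most $g$ and differs from $g$ only in its own cell. An extension as in (a) is therefore the pointwise minimum of $g$ and some of the functions $g_J$. It is monotone by Claim~\ref{clm:mono}.

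For (b), the point $x$ is inside $J$, so $x\preceq y$ and $g(x)>\low(J)$. Since $s(x)=0$ and every $\delta_i\ge1$, we have $f^*(x)=g(x)=f^A(x)$. Next we check that $s(y)=\delta$. This is clear in each coordinate where $I_i(y)=\blk{p_i}{\delta_i}$. The only other possibility is $I_m(y)=\{\beta_m\}$, in the odd case. There, digit $\delta_m$ of $\beta_m$ equals $b-1$, while that of $p_m$ does not, so again $s_m(y)=\delta_m$. Hence $f^*(y)=\low(J)=f^B(y)$.

For (c), fix $z$ in the cell. The view $V^A$ carries exactly the information $p$. Given $p$, the vector $s(z)$ is fixed and $\delta$ is uniform. If $f^*(z)\ne f^A(z)$, then $\delta$ agrees with $s(z)$ in at least $r$ coordinates. This has probability at most $\binom mr k^{-r}$.

The view $V^B$ is a function of $J$, so it is enough to condition on $J$. This fixes $\delta$ and the digits of each $p_i$ above position $\delta_i$. The $m$ digits in positions $\delta_1,\ldots,\delta_m$ of $p_1,\ldots,p_m$ remain independent and uniform on $b-1$ values. If $f^*(z)\ne f^B(z)$, then $z$ is inside $J$ and $s_i(z)<\delta_i$ for at least $m-r+1$ indices. For each such index we have $e_i\in I_i(z)\subseteq\blk{p_i}{\delta_i-1}$, so $p_i$ agrees with the fixed number $e_i$ in digit $\delta_i$. This has probability at most $\binom m{m-r+1}(b-1)^{-(m-r+1)}$.
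\end{proof}

\subsection{The distribution for non-adaptive testers}\label{sec:na}

Against a non-adaptive tester, the functions $f^A$ and $f^B$ are allowed to reveal $\delta$, because the answers come too late to help. We can then hide one position in every coordinate. We also make $\delta$ unknown from both endpoints, which avoids the loss of $\log\log n$ factors.

Take $b=4$ and $n=W4^{2k}$. Partition $[n]^d$ into cubes of side $4^{2k}$, indexed by $w\in[W]^d$. Call $\sum_iw_i$ the \emph{level} of a cube. There are at most $dW$ levels, so some level $\ell$ contains $M\ge W^{d-1}/d$ cubes. These cubes are the cells. Let $g$ be $0$ on lower levels and $1$ on higher levels.

Within a cell, a coordinate is described by its lowest $2k$ digits. Write digit $j$ as $2\sigma_j+\rho_j$ with $\sigma_j,\rho_j\in\{0,1\}$. Independently for each $i$, do the following.
\begin{itemize}
\item To get $x_i$, choose $\sigma$ uniformly among the strings with $k$ zeros and $k$ ones, and choose $\rho$ uniformly.
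\item Choose $\delta_i$ uniformly among the $k$ positions at which $\sigma$ is zero.
\item To get $y_i$ from $x_i$, change $\sigma_{\delta_i}$ to $1$, and redraw $\rho_j$ uniformly for all $j\le\delta_i$.
\end{itemize}
The highest digit at which $x_i$ and $y_i$ differ is $\delta_i$, and $x_i<y_i$.

The process can be reversed. Changing $\sigma_{\delta_i}$ is a bijection from weight-$k$ strings with a marked zero to weight-$(k+1)$ strings with a marked one. So, given $y_i$, the position $\delta_i$ is uniform among the $k+1$ ones of its $\sigma$-string, and the bits $\rho_j$ of $x_i$ with $j\le\delta_i$ are uniform.

Let $Q=\prod_i\blk{x_i}{\delta_i}$, a box containing $x$ and $y$. Let $\capt(u,v)=\min\{s:v\in\blk us\}$ be the position captured by $u$ and $v$. For $z\in Q$, put
\[
\tau_x(z)=\sum_i\big(\delta_i-\capt(x_i,z_i)\big),\qquad
\tau_y(z)=\sum_i\big(\delta_i-\capt(y_i,z_i)\big).
\]
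At a point $z$ of the cell outside $Q$, all three functions equal $1$ if $z\succeq\min Q$, and $0$ otherwise. On $Q$, let $f^A=1$ and $f^B=0$, and let $f^*(z)=1$ exactly when $\tau_x(z)>\tau_y(z)$.

\begin{lemma}\label{lem:na}
These gadgets are $(12/k)^d$-hiding for non-adaptive views.
\end{lemma}

\begin{proof}
On the cell, $f^A$ is the indicator of $\{z\succeq\min Q\}$, and $f^B$ is the indicator of $\{z\succeq\min Q,\ z\not\preceq\max Q\}$. Both are monotone. If $z\preceq z'$ lie in different cubes, then $z'$ has the higher level. So $z$ is below level $\ell$ or $z'$ is above it, and the pair is not a violation. This proves (a).

We have $\tau_x(x)=\tau_y(y)=\sum_i\delta_i>0$ and $\tau_y(x)=\tau_x(y)=0$. This proves (b).

For (c), condition on $x$ and fix $z$ in the cell. If $f^*(z)\ne f^A(z)$, then $z\in Q$ and $\tau_y(z)\ge\tau_x(z)$. The indicator of this event is at most $\prod_iZ_i$, where
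\[
Z_i=\mathbf 1\big[z_i\in\blk{x_i}{\delta_i}\big]\cdot2^{(\capt(x_i,z_i)-\capt(y_i,z_i))/2}.
\]
Given $x$, the $Z_i$ are independent. Put $s=\capt(x_i,z_i)$. Then $Z_i=0$ unless $\delta_i=s+j$ for some $j\ge0$, and each value of $j$ has probability at most $1/k$.

Fix such a $j$, and let $T=\delta_i-\capt(y_i,z_i)\ge0$, so that $Z_i=2^{(T-j)/2}$. The event $T\ge h$ requires $h$ redrawn bits of $y_i$ to match those of $z_i$. It therefore has probability at most $2^{-h}$. Hence
\[
\mathbb E[Z_i\mid x]\le\frac1k\sum_{j\ge0}2^{-j/2}\sum_{h\ge0}2^{-h/2}=\frac{(2+\sqrt2)^2}{k}<\frac{12}k.
\]
This proves (c) for $R=A$. For $R=B$, a disagreement requires $z\in Q$ and $\tau_x(z)>\tau_y(z)$. By the reversed description, the same calculation applies with $x$ and $y$ exchanged and with $k+1$ in place of $k$.
\end{proof}

\subsection{The final bounds}

We now let $n$ be arbitrary and large, and put $W=\lfloor\sqrt n\rfloor$. The cubes used below have side at most $\sqrt n$. So the constructions fit in $[n]^d$, and Proposition~\ref{prop:shrink} applies.

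\begin{proof}[Proof of Theorem~\ref{thm:main}]
For range $\{0,\ldots,n\}$, use the case of Section~\ref{sec:hard} that matches the parity of $d$. For Boolean functions, use the even case in dimension $2\lfloor d/2\rfloor$. Either way $d\le3m$.

For a positive integer $t$ to be chosen, set
\[
k=\Big\lfloor\frac{\log n}{2t\log\log n}\Big\rfloor,\qquad b=k^t+1,\qquad r=\Big\lceil\frac{tm}{t+1}\Big\rceil .
\]
Once $n$ is large in terms of $t$, we have $k\ge1$ and $b\le(\log n)^t$, so $b^k\le\sqrt n$. Since $m-r+1>m/(t+1)$, the integer $t(m-r+1)$ is at least $r$. Lemma~\ref{lem:hard} therefore gives $\eta\le2^mk^{-r}$, with $M=W^m$ cells.

By~\eqref{eq:eps}, $1/\eps\le n^{3m/20}$. For $n$ above an absolute constant,
\[
k^r/\eps\le(n^{3/20}\log n)^m\le W^{m/2}=\sqrt M .
\]
In particular $\eps\ge1/M$, and Lemma~\ref{lem:reduce} shows that the cost is at least $k^r/(18\cdot2^m\eps)$.

For the first statement, take $t=m$, which makes $r=m$. For the second, take $t=\lceil2/\gamma\rceil$, which makes $r\ge(1-\gamma/2)m$. Then, for $n$ large in terms of $\gamma$ alone,
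\[
k^r/2^m\ge(k^{1-\gamma/2}/2)^m\ge(\log n)^{(1-\gamma)m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:na}]
Take $k=\lfloor(\log n)/8\rfloor$ in Section~\ref{sec:na}, so that $4^{2k}\le\sqrt n$. Since $d\ge2$, we have $M\ge W^{d-1}/d\ge(\sqrt W/2)^d$. For $n$ above an absolute constant, \eqref{eq:eps} gives
\[
k^d/\eps\le(n^{1/20}\log n)^d\le\sqrt M,
\]
and also $k/12\ge(\log n)/100$. By Lemmas~\ref{lem:reduce} and~\ref{lem:na}, the cost is at least $(k/12)^d/(18\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:filter}]
Suppose a monotonicity filter makes $\lambda$ lookups. Draw a labelled sample $z$ and a fresh seed $\omega$, and check whether $f_\omega(z)\ne f(z)$. If $f$ is monotone, this happens with probability at most $1/3$. If $f$ is $1/2$-far, it happens with probability at least $(9/10)(1/2)>1/3$. A constant number of repetitions gives a tester for $\eps=1/2$ of cost $O(\lambda+1)$. Now apply Theorem~\ref{thm:main}.

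For the Lipschitz property, given $f:[n]^d\to\{0,\ldots,n\}$, let $h(z)=\|z\|_1-f(z)/n$. If $f$ is monotone, then $h$ increases by an amount in $[0,1]$ along each upward edge of the grid, so $h$ is Lipschitz. Conversely, for any Lipschitz $h'$, the function $n(\|z\|_1-h'(z))$ is monotone, and it agrees with $f$ exactly where $h'$ agrees with $h$. A Lipschitz filter applied to $h$ thus gives a monotonicity filter for such functions $f$, with the same number of lookups. The previous argument applies to it.
\end{proof}

\section{Conclusion}

We have shown that distribution-free monotonicity testing over $[n]^d$ has cost $\eps^{-1}(\log n)^{\Theta(d)}$, and that the non-adaptive cost is $\Theta(\eps^{-1}\log^dn)$ for each fixed $d$. Both proofs hide a vector of digit positions, and use the fact that a query captures only one such vector.

We have not determined the exact exponent for adaptive testers, which lies between $\lceil d/2\rceil$ and $d$. The first open case is $d=2$: can an adaptive tester achieve cost $(\log n)^{1+o(1)}$ for constant $\eps$? We suspect that it can, but we have no proof. The same gap remains for adaptive local filters. It would also be interesting to know whether the $\log\log n$ factors in Theorem~\ref{thm:main} can be removed.

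\end{document}
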